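\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact adiabatic pumping through an interacting quantum dot
at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact expression for the charge pumped adiabatically
through an interacting quantum dot. It holds for any interaction
strength, tunnel coupling, pumping amplitude and nonzero temperature,
and it contains only the equilibrium occupation and spectral function
of the dot. To prove that the adiabatic limit exists, we show that the
Anderson model returns to equilibrium without any small parameter.
Combined with the standard low energy theory of the Kondo regime, the
formula gives the pumped charge throughout the Kondo crossover in terms
of the occupation and the universal conductance curve.
\end{abstract}

\maketitle

A slow cyclic change of gate voltages transfers charge through a
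conductor at zero bias~\cite{thouless,switkes}. For independent
electrons this charge is fixed by the frozen scattering
matrix~\cite{brouwer}, and the formula has been proved
rigorously~\cite{avron}. Much less is known exactly for an interacting
dot. Wang and Wang~\cite{wang} treated the Kondo regime by inserting an
approximate interacting Green's function into the independent electron
expression. Later calculations used slave boson mean field
theory~\cite{aono}, an average-time approximation for the
self-energy~\cite{sp1}, an expansion in the tunnel coupling~\cite{sp2},
truncated equations of motion~\cite{hernandez}, or the Toulouse
limit~\cite{schiller}. The general formulas of
Refs.~\cite{sela,fioretto} avoid such restrictions, but at finite
temperature they contain vertex functions that remain to be computed.
They also presuppose that the dot relaxes. The proofs of relaxation
known to us require either weak coupling~\cite{miniatures} or weak
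interaction~\cite{botvich,cmp1}. In this paper we remove both
difficulties. We show that at every temperature $T>0$, and for every
interaction and coupling strength, the number of electrons pumped per
cycle through a single level converges in the adiabatic limit to
\begin{equation}
Q=\oint(\lambda\,dN+\kappa\,d\lambda).
\label{main}
\end{equation}
Here $\lambda=\Gamma_L/(\Gamma_L+\Gamma_R)$ is the relative coupling to
the left lead and $N$ is the equilibrium occupation. The coefficient
$\kappa$, given in Eq.~(\ref{kappa}), is for a wide band a thermal
average of the real part of the equilibrium Green's function. No vertex
function appears. A two-term expression of this kind was found by
Aono~\cite{aono} within mean field theory. To our knowledge, neither
its exact validity at finite temperature nor the relaxation theorem on
which our proof rests has been established before.

We consider a dot with finitely many orbitals, coupled to leads
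$\alpha$ that carry channels $\sigma$. With $\hbar=k_B=1$ and energies
measured from the common chemical potential, the Hamiltonian is
\begin{align}
H(t)&=\sum_{\alpha\sigma}\int dE\,E\,
c^\dagger_{\alpha\sigma E}c_{\alpha\sigma E}+V(t/\tau),\nonumber\\
V(s)&=H_d(s)+H_T(s),\nonumber\\
H_T(s)&=\sum_{\alpha\sigma}\left[v_\alpha(s)\,
c^\dagger_{\alpha\sigma}(g)\,d_\sigma+{\rm h.c.}\right].
\label{model}
\end{align}
Here $c(\phi)=\int dE\,\bar\phi(E)c_E$, the orbital $d_\sigma$ couples
to channel $\sigma$, and $H_d$ is any dot Hamiltonian that conserves
the dot particle number $\hat N$. One cycle is $0\le s\le1$, with
$V(1)=V(0)$, and it lasts a time $\tau$. For $t\le0$ the system is in
equilibrium with $V=V(0)$ at temperature $T=1/\beta$. We define
\begin{gather}
|v|^2=\sum_\alpha|v_\alpha|^2,\quad w_\alpha=v_\alpha/|v|,\quad
\lambda_\alpha=|w_\alpha|^2,\nonumber\\
\Gamma(E)=2\pi|v|^2g(E)^2,
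\end{gather}
and make three assumptions.

(i) $H_d(s)$ and $v_\alpha(s)$ are twice continuously differentiable,
and $|v|>0$. Individual barriers may close.

(ii) $g$ is smooth and positive on the real line, and $g^2$ and all its
derivatives are integrable. An example is the Lorentzian band
$g^2=D^2/(E^2+D^2)$, of any width $D$.

(iii) For each $s$, the operators $e^{iH_dt}d_\sigma e^{-iH_dt}$ and
their adjoints generate all dot operators. This excludes dark states.

The last condition is automatic for the Anderson model,
\begin{equation}
H_d=\epsilon\,(n_\uparrow+n_\downarrow)+Un_\uparrow n_\downarrow,
\label{anderson}
\end{equation}
in which $\sigma$ is the spin.

Since the leads are infinite, we use the algebraic description of
equilibrium and need the following standard facts~\cite{br,djp}. The
fermion operators generate a $C^*$-algebra ${\cal O}$, with
$\|c(\phi)\|=\|\phi\|$, and $V(s)\in{\cal O}$. The thermal state for
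$V=0$ is represented by a vector $\Omega_0$ in a Hilbert space. The
weak closure ${\cal M}$ of ${\cal O}$ on this space has only scalars in
its center. For frozen $s$, the equilibrium state
$\langle\cdot\rangle_s$ is given by a vector $\Omega$ in the same
space, and the dynamics is $\gamma^t(A)=e^{iLt}Ae^{-iLt}$ with
$L\Omega=0$. Both vectors are cyclic for ${\cal M}$ and for its
commutant ${\cal M}'$. In particular, $A\Omega=0$ implies $A=0$ for
$A\in{\cal M}$. If $\gamma^t(X)$ is entire in $t$, the
Kubo--Martin--Schwinger (KMS) condition gives
$\langle XA\rangle_s=\langle A\gamma^{i\beta}(X)\rangle_s$. It also
provides an operator $X'\in{\cal M}'$ with
\begin{equation}
X\Omega=X'\Omega,\qquad \|X'\|=\|\gamma^{i\beta/2}(X^\dagger)\|.
\label{right}
\end{equation}
The same holds for $\Omega_0$ and the free dynamics. Finally, both
states are invariant under the fermion parity $\Theta$. It commutes
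with the dynamics and can be written $\Theta(A)=PAP$, with $P$ unitary
and $P\Omega=\Omega$.

To find the current we first solve the equation of motion of the leads.
Let $B(t)$ denote a Heisenberg operator, write $v_\alpha(t)$ for the
amplitude at time $t$, and put
\begin{equation}
\phi_t=e^{-iEt}\phi,\qquad k_\phi(t)=\int dE\,\bar\phi\,g\,e^{iEt}.
\end{equation}
The operator $[c_{\alpha\sigma}(\phi_t)](t)$ has the time derivative
$-iv_\alpha(t)k_\phi(t)d_\sigma(t)$. Whenever $k_\phi$ is integrable it
therefore has a norm limit $c^{\rm in}_{\alpha\sigma}(\phi)$ as
$t\to-\infty$, and
\begin{equation}
[c_{\alpha\sigma}(\phi_t)](t)=c^{\rm in}_{\alpha\sigma}(\phi)
-i\!\int_{-\infty}^t\!\!dt'\,v_\alpha(t')k_\phi(t')d_\sigma(t').
\label{in}
\end{equation}
This applies to the dense set $C_c^\infty$ of smooth, compactly
supported $\phi$. Hence the limit exists for every square integrable
$\phi$, and $\|c^{\rm in}(\phi)\|=\|\phi\|$. Under the initial frozen
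dynamics, $\gamma^t(c^{\rm in}(\phi))=c^{\rm in}(\phi_{-t})$. For
$\phi\in C_c^\infty$ the KMS condition then reads
$\langle c^{\rm in}(\phi)B\rangle
=\langle Bc^{\rm in}(e^{\beta E}\phi)\rangle$. In terms of the Fermi
function $f$ this is
\begin{equation}
\langle B\,c^{\rm in}(\phi)\rangle
=\langle\{B,c^{\rm in}(f\phi)\}\rangle,
\label{fdt}
\end{equation}
which extends to all $\phi$ by continuity.

We apply Eq.~(\ref{fdt}) to $B=d^\dagger_\sigma(t)$ and
$\phi=e^{iEt}g$. The anticommutator follows from Eq.~(\ref{in}) for
$f\phi$, because the left side of that equation anticommutes with
$d^\dagger_\sigma(t)$. Using Eq.~(\ref{in}) once more, for $\phi$
itself, we get
\begin{equation}
\sum_\sigma\langle[d^\dagger_\sigma c_{\alpha\sigma}(g)](t)\rangle
=i\int_0^\infty du\,v_\alpha(t-u)W(t,u),
\end{equation}
where
\begin{align}
W(t,u)=\sum_\sigma\big[&K_f(u)
\langle d_\sigma(t-u)d^\dagger_\sigma(t)\rangle\nonumber\\
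&-K_{1-f}(u)\langle d^\dagger_\sigma(t)d_\sigma(t-u)\rangle\big]
\label{W}
\end{align}
and $K_h(u)=\int dE\,g^2h\,e^{-iEu}$. By (ii), $K_f$ and $K_{1-f}$
decay faster than any power of $u$, which justifies these uses of
Eq.~(\ref{in}). The correlators are bounded by one, so $W$ decays in
the same way, uniformly in $t$ and $\tau$. The particle current from
lead $\alpha$ into the dot is the expectation of
$i\sum_\sigma v_\alpha c^\dagger_{\alpha\sigma}(g)d_\sigma+{\rm h.c.}$,
that is,
\begin{equation}
I_\alpha(t)=2\,{\rm Re}\int_0^\infty du\,
\bar v_\alpha(t)v_\alpha(t-u)W(t,u).
\label{jwm}
\end{equation}
This is the formula of Jauho, Wingreen and Meir~\cite{jauho,cmp2},
obtained here for a coupled initial state.

The function $W$ is the same for all leads, and
$\sum_\alpha I_\alpha=d\langle\hat N(t)\rangle/dt$. As Meir and
Wingreen did for stationary transport~\cite{meir}, we subtract the
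fraction $\lambda_\alpha$ of the total current:
\begin{equation}
I_\alpha=\lambda_\alpha\frac{d\langle\hat N\rangle}{dt}
+2\,{\rm Re}\int_0^\infty du\,m_\alpha(t,u)W(t,u),
\label{exact}
\end{equation}
\begin{equation}
m_\alpha=\bar v_\alpha(t)v_\alpha(t-u)-\lambda_\alpha(t)
\sum_{\alpha'}\bar v_{\alpha'}(t)v_{\alpha'}(t-u).
\end{equation}
Equation~(\ref{exact}) holds at any pumping speed. Since
$m_\alpha(t,0)=0$, its second term carries an explicit factor $1/\tau$.
So does the first, after an integration by parts over the cycle. The
pumped charge therefore requires the state only to \emph{zeroth} order
in $1/\tau$. The first order correction, which is the source of the
vertex functions, is never needed.

We must still show that the state follows the instantaneous
equilibrium. For this we prove the following relaxation property.
\emph{Under assumptions (i)--(iii), for every frozen $s$, every $T>0$
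and every $A\in{\cal M}$,}
\begin{equation}
\gamma^t(A)\to\langle A\rangle_s\quad
\text{\emph{weakly, as }}t\to\infty.
\label{rte}
\end{equation}
Thus every state given by a density matrix on the Hilbert space returns
to equilibrium. The usual scattering
approach~\cite{robinson,botvich,cmp1} shows that the incoming fields
alone generate ${\cal O}$, and this is where it needs a small
interaction. We use the incoming and outgoing fields together. In the
next four paragraphs the dynamics is frozen, $\phi\in C_c^\infty$, and
$c^{\rm in}(\phi)$ and $c^{\rm out}(\phi)$ are the norm limits of
$\gamma^t(c(\phi_t))$ for $t\to-\infty$ and $t\to+\infty$.

First, the $C^*$-algebra ${\cal B}$ generated by the incoming and
outgoing fields is all of ${\cal O}$. To see this, choose a lead with
$v_\alpha\ne0$. Equation~(\ref{in}) gives
\begin{equation}
c^{\rm out}_{\alpha\sigma}(\phi)-c^{\rm in}_{\alpha\sigma}(\phi)
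=-iv_\alpha\int dt\,k_\phi(t)\,\gamma^t(d_\sigma).
\label{inout}
\end{equation}
Since $g>0$, we may take $\phi=\chi(E/n)/(2\pi g)$, with real
$\chi\in C_c^\infty$ and $\chi(0)=1$. Then $k_\phi(t)=n\,k(nt)$ for a
fixed integrable $k$ with $\int k\,dt=1$. As $n\to\infty$ the integral
in Eq.~(\ref{inout}) tends to $d_\sigma$ in norm, so
$d_\sigma\in{\cal B}$. The algebra ${\cal B}$ is invariant under
$\gamma^t$. Equation~(\ref{in}) at $t=0$ thus shows that it contains
all lead operators, and therefore $H_T$. If a dot operator $B$ lies in
${\cal B}$, so does its time derivative $i[H_d+H_T,B]$, and hence so
does $[H_d,B]$. By (iii), ${\cal B}={\cal O}$.

Second, a distant wave packet asymptotically commutes or anticommutes
with any given operator. For odd $X$ write
$[X,A]_\Theta=XA-\Theta(A)X$. Let $Y_t$ be $c(\phi_t)$ or its adjoint,
with $\phi$ supported in $[-R,R]$. If $A_0$ is a polynomial in the
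fermion operators, the anticommutation relations and the
Riemann--Lebesgue lemma give $\|[Y_t,A_0]_\Theta\|\to0$ as
$|t|\to\infty$. For $B=A-A_0$, Eq.~(\ref{right}) for the free dynamics
gives
\begin{equation}
\|[Y_t,B]_\Theta\,\Omega_0\|
\le(1+e^{\beta R/2})\,\|\phi\|\,\|B\Omega_0\|.
\end{equation}
This bound is independent of $t$ and can be made arbitrarily small by
the choice of $A_0$. Hence $[Y_t,A]_\Theta\,\Omega_0\to0$. The
operators $[Y_t,A]_\Theta$ are uniformly bounded elements of
${\cal M}$, and ${\cal M}'\Omega_0$ is dense, so they tend to zero on
every vector. In particular,
\begin{equation}
[Y_t,A]_\Theta\,\Omega\to0\quad(|t|\to\infty),\qquad A\in{\cal M}.
\label{far}
\end{equation}

Third, we transfer this property to the asymptotic fields. Let $X$ be
an incoming or outgoing field, or its adjoint. Since $\phi$ has compact
support, $\gamma^t(X)$ is entire. By Eq.~(\ref{right}), the bounded
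operator $b=X-X'P$ satisfies $bA\Omega=[X,A]_\Theta\,\Omega$, so that
\begin{equation}
\|b\,e^{iLt}A\Omega\|=\|[\gamma^{-t}(X),A]_\Theta\,\Omega\|.
\end{equation}
By the definition of $X$, $\|\gamma^{-t}(X)-Y_t\|\to0$ in one direction
of time. Equation~(\ref{far}) and the density of ${\cal M}\Omega$ then
give $be^{iLt}\xi\to0$ for all vectors $\xi$ in that direction. Now
take any $\eta=b^\dagger\zeta$. The function
\begin{equation}
C(t)=(\eta,e^{iLt}\eta)=(\zeta,b\,e^{iLt}\eta)
\end{equation}
tends to zero in the same direction. But $C(-t)=\overline{C(t)}$, so it
tends to zero in \emph{both} directions. It follows that
$(\eta,e^{iLt}\xi)\to0$ as $|t|\to\infty$ for $\xi$ in the closed span
of the vectors $e^{iLt'}\eta$. For $\xi$ orthogonal to that span the
scalar product vanishes identically. Therefore $be^{iLt}\to0$ weakly as
$t\to+\infty$, for incoming and outgoing fields alike.

Fourth, take $A$ of definite parity, which is sufficient, and let
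$A_\infty\in{\cal M}$ be any weak limit point of $\gamma^t(A)$ as
$t\to+\infty$. By the third step $bA_\infty\Omega=0$. Hence
$[X,A_\infty]_\Theta=0$ for all the fields $X$, and by the first step
these generate ${\cal O}$. If $A$ is even, $A_\infty$ lies in the
center of ${\cal M}$ and is a scalar. If $A$ is odd,
$A_\infty B=\Theta(B)A_\infty$ for all $B\in{\cal O}$, and by weak
continuity for all $B\in{\cal M}$. The choice $B=A_\infty^\dagger$
gives $A_\infty A_\infty^\dagger=-A_\infty^\dagger A_\infty$, so
$A_\infty=0$. In both cases $A_\infty$ is a scalar, and its expectation
in $\Omega$ shows that it equals $\langle A\rangle_s$. Closed balls of
${\cal M}$ are weakly compact, so Eq.~(\ref{rte}) is proved.

We can now take the adiabatic limit. We use the isothermal
theorem~\cite{asf,jp} in the form of Theorem~3.1 of Ref.~\cite{jpt}. It
states that if $s\mapsto V(s)\in{\cal O}$ is $C^2$, and the frozen
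system returns to equilibrium for almost every $s$, then
\begin{equation}
\lim_{\tau\to\infty}\ \sup_{0\le s\le1}\ \sup_{\|B\|\le1}
|\langle B(s\tau)\rangle-\langle B\rangle_s|=0.
\label{iso}
\end{equation}
Its hypotheses are supplied by (i) and Eq.~(\ref{rte}). After
integration by parts, the first term of Eq.~(\ref{exact}) thus
contributes $-\oint N\,d\lambda_\alpha=\oint\lambda_\alpha\,dN$ to the
pumped charge, where $N=\langle\hat N\rangle_s$.

In the second term, put $t=s\tau$ and write
$d_\sigma(t-u)=\tilde d_\sigma(t)$, where $\tilde d_\sigma$ is
$d_\sigma$ propagated backward from $t$ to $t-u$. During this interval
$V$ changes by $O(u/\tau)$. Duhamel's formula then gives
$\|\tilde d_\sigma-\gamma^{-u}(d_\sigma)\|=O(u^2/\tau)$, with $\gamma$
frozen at $s$. By Eq.~(\ref{iso}), $W(s\tau,u)$ converges to its
equilibrium value $W_s(u)$. Moreover $|\tau m_\alpha|$ is bounded by a
constant times $u$, and for $s>0$
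\begin{gather}
\tau\,m_\alpha(s\tau,u)\to-u\,|v|^2a_\alpha(s),\nonumber\\
a_\alpha=\bar w_\alpha\partial_sw_\alpha
-\lambda_\alpha\sum_{\alpha'}\bar w_{\alpha'}\partial_sw_{\alpha'}.
\end{gather}
The uniform decay of $W$ permits dominated convergence in $s$ and $u$.
We conclude that \emph{under assumptions (i)--(iii), for every $T>0$,}
\begin{equation}
\lim_{\tau\to\infty}\int_0^\tau I_\alpha\,dt
=\oint\lambda_\alpha\,dN+2\,{\rm Re}\int_0^1 Z\,a_\alpha\,ds,
\label{general}
\end{equation}
\emph{where $Z=-|v|^2\int_0^\infty du\,u\,W_s(u)$.}

To evaluate $Z$, let $G^{r,a}=\sum_\sigma G^{r,a}_\sigma$ be the exact
equilibrium Green's functions of the orbitals $d_\sigma$, and let
$\rho=-{\rm Im}\,G^r/\pi$. Summed over $\sigma$, the two correlators in
Eq.~(\ref{W}) become $\int dE\,\rho\,(1-f)e^{iEu}$ and
$\int dE\,\rho f e^{iEu}$. Since
$-\int_0^\infty du\,u\,e^{i(x+i0)u}=(x+i0)^{-2}$, we find
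\begin{equation}
Z=\int dE\,\rho(E)\int\frac{dE'}{2\pi}\,\Gamma(E')\,
\frac{f(E')-f(E)}{(E-E'+i0)^2}.
\label{Z}
\end{equation}
An integration by parts in $E'$ gives
\begin{gather}
Z=\int\frac{dE}{2\pi}\,(\partial_Ef)\,\Gamma\,G^a+r,\label{Z2}\\
r=-\int dE\,\rho(E)\int\frac{dE'}{2\pi}\,
\partial_{E'}\Gamma(E')\,q(E,E'),\nonumber
\end{gather}
with $q=[f(E')-f(E)]/(E-E')$. In particular,
\begin{equation}
\kappa\equiv{\rm Re}\,Z
=\int\frac{dE}{2\pi}\,(\partial_Ef)\,\Gamma\,{\rm Re}\,G^r+r.
\label{kappa}
\end{equation}
The real term $r$ is small for a wide band. If $|E-E'|\ge|E'|/2$ then
$q\le1/|E-E'|$, and otherwise $q\le\beta e^{-\beta|E'|/2}$. In both
cases $0<q\le2/|E'|$. For the Anderson model $\int\rho\,dE=2$, and for
the Lorentzian band $\int dE\,|\partial_E\Gamma/E|=\pi\Gamma(0)/D$.
Hence $|r|\le2\Gamma(0)/D$, uniformly in $\epsilon$, $U$ and $T$.

For a pump without bias the amplitudes are real. Then
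$a_\alpha=\partial_s\lambda_\alpha/2$, and Eq.~(\ref{general}) becomes
Eq.~(\ref{main}). If instead the phase $\varphi$ of $v_L$ is wound,
which amounts to a vanishing bias, there is an additional charge
$\lambda(1-\lambda)\,d\varphi\int dE\,(-\partial_Ef)\Gamma\rho$. The
coefficient is the Meir--Wingreen conductance~\cite{meir}. Pumping and
conductance thus measure the real and imaginary parts of the same
quantity $Z$.

We now apply Eq.~(\ref{main}) to the Anderson model with two leads. A
rotation among the leads maps $(v_L,v_R)$ to $(|v|,0)$, so $N$ and
$\kappa$ do not depend on $\lambda$. All adiabatic cycles are therefore
described by one function of $\epsilon$, $\Gamma$, $U$ and $T$:
\begin{equation}
Q=-\oint F\,d\lambda=\oint\lambda\,dF,\qquad F=N-\kappa.
\label{F}
\end{equation}
Three consequences hold at any amplitude and temperature. For two
harmonic gate voltages, changing their phase difference from $\theta$
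to $2\pi-\theta$ reverses the loop and the sign of $Q$. A cycle at
fixed $\Gamma$ that moves the level from $\epsilon_2$ to $\epsilon_1$
with only the left barrier open, and back with only the right one open,
transfers $F(\epsilon_1)-F(\epsilon_2)$ electrons, so $F$ can be
measured directly. Finally, for even $g$ the particle-hole
transformation sends $\epsilon\to-U-\epsilon$, $N\to2-N$ and
$\rho(E)\to\rho(-E)$. By Eq.~(\ref{Z}) it reverses $\kappa$, so
\begin{equation}
F(-U-\epsilon)=2-F(\epsilon).
\end{equation}
Hence $F=1$ at $\epsilon=-U/2$, and no modulation of the barriers pumps
charge while the level stays there. The analogous statement for the
Kondo model was given in Ref.~\cite{schiller}.

To compare with earlier results we use the wide band form of
Eq.~(\ref{kappa}), with constant $\Gamma$ and $r=0$. In terms of the
digamma function $\psi$ it reads
\begin{equation}
\kappa=\frac{\Gamma}{2\pi}\int dE\,\rho(E)\,\partial_E\,
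{\rm Re}\,\psi\!\left(\frac12+\frac{iE}{2\pi T}\right).
\end{equation}
To first order in $\Gamma$ we may insert the spectral function of the
isolated dot, $\rho=(2-N)\delta(E-\epsilon)+N\delta(E-\epsilon-U)$.
Then $\kappa$ is exactly the broadening correction to the occupation,
Eq.~(19) of Ref.~\cite{sp2}. It cancels in $F$, which explains the
diagrammatic finding of that work that only the level renormalization
pumps at this order. The average-time formula, Eq.~(8) of
Ref.~\cite{sp1}, has the same coefficient of $d\lambda$ as
Eq.~(\ref{main}). The whole effect of the vertex corrections omitted
there is thus to replace the factor multiplying $\lambda$ by the exact
$dN$.

Next we turn to the Kondo regime, $-U<\epsilon<0$ with
$T,T_K\ll\Gamma\ll|\epsilon|,\epsilon+U$. Here we take the equilibrium
input from the standard low energy theory~\cite{hewson,yoshida}.
Equations~(\ref{kondo})--(\ref{barrier}) hold to the accuracy of that
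theory and are not part of the theorem above. In the scaling limit the
dot acts as a particle-hole symmetric Kondo impurity together with a
potential scatterer of phase shift $\delta_p$. The elastic scattering
amplitude and the occupation are
\begin{equation}
1-i\Gamma G^r_\sigma(E)=e^{2i\delta_p}S_K(E),\qquad
N=1+\frac{2\delta_p}{\pi},
\end{equation}
where $S_K(-E)=\overline{S_K(E)}$ and the second relation is the
Friedel sum rule. The thermal average $\int dE\,(-\partial_Ef)S_K$ is
then real. It equals $1-2\Phi(T/T_K)$, where $\Phi$ is the universal
conductance curve, with $\Phi(0)=1$ and $\Phi(\infty)=0$.
Equation~(\ref{kappa}) gives $\kappa=(1-2\Phi)\sin(2\delta_p)/\pi$, and
so
\begin{equation}
F=N+\frac{\sin\pi N}{\pi}\left[1-2\Phi(T/T_K)\right].
\label{kondo}
\end{equation}
At $T=0$ this reduces to $dF=2\sin^2(\pi N/2)\,dN$, the known Fermi
liquid result~\cite{aono,sp1}. Equation~(\ref{kondo}) extends it over
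the entire crossover. To leading order in the coupling,
\begin{equation}
F-1\simeq2(N-1)\Phi,\quad
N-1\simeq\frac{\Gamma}{2\pi}
\left(\frac1\epsilon+\frac1{\epsilon+U}\right).
\label{lead}
\end{equation}

For a small cycle of the level and the barriers around
$\epsilon=-U/2$, Eq.~(\ref{lead}) gives
\begin{equation}
Q\simeq-\frac{8\Gamma}{\pi U^2}\,\Phi(T/T_K)\oint\lambda\,d\epsilon.
\label{gate}
\end{equation}
The temperature dependence is that of the conductance, as Wang and
Wang~\cite{wang} suggested. The magnitude, however, is set by the small
charge susceptibility $-\partial_\epsilon N\simeq4\Gamma/(\pi U^2)$.
Their derivation differentiates $G^r$ at fixed interaction self-energy.
For a shift of a single level this replaces $-\partial_\epsilon N$ by
$(\Gamma/\pi)\int dE\,(-\partial_Ef)|G^r_\sigma|^2$, which is
$4/(\pi\Gamma)$ at $T=0$ and $\epsilon=-U/2$. That is too large by a
factor $(U/\Gamma)^2$. In the present model the weak pumping signal at
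$T=0$ has a minimum in the middle of the Coulomb valley when
$U\gg\Gamma$.

For pumping with the barriers alone, the variation of $T_K$ dominates.
From $T_K\propto\sqrt{\Gamma U}\,
e^{\pi\epsilon(\epsilon+U)/\Gamma U}$~\cite{hewson} we have
$\partial\ln T_K/\partial\ln\Gamma\simeq
-\pi\epsilon(\epsilon+U)/(\Gamma U)$. For a cycle small enough that
$T_K$ changes little, Eq.~(\ref{lead}) then yields
\begin{equation}
Q\simeq\left[\frac{2\epsilon+U}{U}\,T\frac{\partial\Phi}{\partial T}
+O\!\left(\frac{\Gamma}{U}\right)\right]\oint\lambda\,d\ln\Gamma
\label{barrier}
\end{equation}
at fixed $\epsilon/U$. The bracket is of order $\Gamma/U$ at $T=0$.
Near $T_K$ it has a peak whose height is independent of $\Gamma/U$ and
whose shape is the logarithmic derivative of the conductance curve. A
maximum near $T_K$ was anticipated in Ref.~\cite{sp1} from separate
approximations on its two sides. Equation~(\ref{barrier}) determines
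its size and form.

In summary, we have proved that the charge pumped adiabatically through
an interacting level is fixed by its equilibrium occupation and
spectral function, for all interactions, couplings and nonzero
temperatures. The proof combines charge conservation with a theorem on
return to equilibrium that needs no small parameter. It also covers
several leads and dots with additional interacting orbitals, provided
all leads couple to the same orbitals as in Eq.~(\ref{model}). For
couplings that are not proportional in this sense, the subtraction in
Eq.~(\ref{exact}) fails. The positivity of $g$ excludes bands with
sharp edges, outside which bound states can prevent relaxation. The
limit $\tau\to\infty$ is taken at fixed temperature and bandwidth, and
our argument gives no rate of convergence. An estimate of the finite
frequency corrections would require a bound on the relaxation time.

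\end{document}
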